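# Prequantizing a submersion one fibre at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alcalde Cuesta proved that a symplectic submersion $M\to B$ with 1-connected fibres and $H^3(B;\mathbb Z)=0$ is prequantizable if and only if its group of spherical periods is discrete. We give a short, elementary proof. We prequantize each fibre separately, with no continuity in the base, and then choose a smooth structure on the disjoint union. The second step uses only the triviality of covering spaces of the fibres and the vanishing of one $H^1$ on the base. The same argument gives the theorems of that paper on symplectic groupoids.

## 1. Introduction

Manifolds are smooth, Hausdorff and second countable unless stated otherwise. "1-connected" means connected and simply connected. For $p\ge 0$ put $T=\mathbb R/p\mathbb Z$, written additively. This group is a circle when $p>0$.

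Let $\pi:M\to B$ be a surjective submersion with fibres $F_b$. It need not be proper or locally trivial. Let $\sigma$ be a smooth 2-form along the fibres, closed on each fibre. Let $\mathcal P\subset\mathbb R$ be the group generated by the integrals of $\sigma$ over all smooth maps $S^2\to F_b$, for all $b$. A *$T$-prequantization* of $\sigma$ is a principal $T$-bundle over $M$ with a connection whose curvature restricts to $\sigma$ on every fibre.

**Theorem 1.** *Suppose that the fibres are 1-connected and $H^3(B;\mathbb Z)=0$. Then $\sigma$ has a $T$-prequantization if and only if $\mathcal P\subset p\mathbb Z$. In particular, $\sigma$ is prequantized by some circle bundle if and only if $\mathcal P$ is discrete.*

This is Théorème 1 of Alcalde Cuesta [A]. There $\sigma$ is also assumed to be nondegenerate and to define a minimal Poisson structure. We use neither assumption. The remaining main results of [A], Théorèmes 2–4, are proved in Section 4.

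### Previous work

The case of locally trivial symplectic bundles with 1-connected base and fibre goes back to Gotay, Lashof, Śniatycki and Weinstein [GLSW]. For fibrations, Brylinski [Br] describes the obstruction as a gerbe on the base.

For general submersions, the only proof I know in the literature is that of [A]. It turns $\sigma$ into a class in $H^2(M;\pi^{-1}\mathcal Q)$, where $\mathcal Q$ is the sheaf of smooth $\mathbb R/\mathcal P$-valued functions on $B$. It then invokes a theorem of Alcalde Cuesta and Hector [AH], which gives the exactness of
$$
0\to H^2(B;\mathcal Q)\to H^2(M;\pi^{-1}\mathcal Q)\to\prod_b H^2(F_b;\pi^{-1}\mathcal Q).\tag{$*$}
$$
That theorem is the technical core of [AH] and carries the difficulty of the proof. For a non-proper submersion, the stalks of the Leray sheaves need not be the cohomology groups of the fibres.

Related vanishing theorems are due to Buchdahl [Bu] and Crainic [C1]. Meinrenken [Me] has recently given a direct proof by exhaustion and patching. These theorems have real coefficients and assume that the fibre cohomology vanishes, so as stated they do not give $(*)$.

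For symplectic groupoids, after the work of Weinstein and Xu [WX] and [A], the general criterion was proved by Crainic and Zhu [CZ] and extended by Crainic [C2]. Both papers use the integration of Lie algebroids by path spaces [CF]. One could also approach Theorem 1 this way, by constructing a central extension of $M\times_BM$ as in [C2] and then trivializing it as a bundle gerbe [Mu].

### What is new

The contribution is the proof. We take the total space to be the set $\bigsqcup_b E_b$, where $E_b$ prequantizes $F_b$, and measure the failure of smoothness in the sheaf
$$
\mathcal D=\{\text{all functions }B\to T\}/\{\text{smooth functions }B\to T\}.
$$
This lowers the problem from degree two to degree one, where passing from $M$ to $B$ is a one-paragraph covering space argument (Lemma 2).

The proof therefore needs neither $(*)$ nor a substitute in degree two. It uses no foliated cohomology, spectral sequence, exhaustion, path space or gerbe, and it never deforms a disc or a sphere into nearby fibres.

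Two ingredients are borrowed. Dividing discontinuous sections by regular ones is the device behind Godement's canonical resolution [G]. Lemma 2 is a degree-one case of the theorem of [AH], and we prove it from scratch by the classical monodromy argument (compare the case $n=1$ in [Me, §3.4]).

### Facts used

Besides the Poincaré lemma and partitions of unity, the proof of Theorem 1 uses three textbook facts.

* **(F1)** A closed 2-form on a manifold is the curvature of a principal $T$-bundle if and only if its periods lie in $p\mathbb Z$ (Weil–Kostant [K], or de Rham if $p=0$). On a 1-connected manifold it suffices to test spheres, by Hurewicz.
* **(F2)** On a 1-connected manifold, a locally constant Čech 1-cocycle with values in an abelian group, for any open cover, is the coboundary of a locally constant cochain. Indeed, the covering space it defines is trivial.
* **(F3)** Flabby sheaves and fine sheaves on a manifold are acyclic, and the Čech $H^1$ of any open cover injects into the sheaf $H^1$ [G].

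## 2. A descent lemma

Let $\pi:M\to B$ be a surjective submersion with 1-connected fibres. A *box* is a chart $W\cong U\times V$ of $M$ in which $U=\pi(W)$ and $V$ are open balls and $\pi$ is the first projection. Its *slices* are the sets $W\cap F_b=\{b\}\times V$. Fix a cover of $M$ by boxes $W_i$, and put $U_i=\pi(W_i)$.

Let $\mathcal S$ be a sheaf of abelian groups on $B$. We regard a section $t$ of $\mathcal S$ as the function $b\mapsto t(b)\in\mathcal S_b$ given by its germs.

**Lemma 2.** *Let $c_{ij}(x)\in\mathcal S_{\pi(x)}$ be given for $x\in W_i\cap W_j$. Suppose that $c_{ij}+c_{jk}=c_{ik}$, and that each $c_{ij}$ is locally of the form $t\circ\pi$ with $t$ a local section of $\mathcal S$. Then $c_{ij}=\delta_{ij}\circ\pi$ for a Čech cocycle $\delta_{ij}\in\mathcal S(U_i\cap U_j)$.*

*Proof.* Fix $b$. On $F_b$, the $c_{ij}$ form a locally constant cocycle with values in $\mathcal S_b$. The slices are connected, so (F2) gives elements $h_i(b)\in\mathcal S_b$, one for each $i$ with $b\in U_i$, such that $c_{ij}=h_j(b)-h_i(b)$ on $W_i\cap W_j\cap F_b$. Put
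$$\delta_{ij}(b)=h_j(b)-h_i(b)\qquad(b\in U_i\cap U_j).$$
It remains to check that $\delta_{ij}$ is a section of $\mathcal S$ near each such $b$. Since $F_b$ is connected, there are indices $i=i_0,\dots,i_n=j$ and points $x_r\in W_{i_{r-1}}\cap W_{i_r}\cap F_b$. On a neighbourhood of $x_r$ write $c_{i_{r-1}i_r}=t_r\circ\pi$. Since $\pi$ is open, $F_{b'}$ meets all $n$ neighbourhoods when $b'$ is near $b$. For such $b'$, telescoping gives $\delta_{ij}(b')=t_1(b')+\dots+t_n(b')$. ∎

## 3. Proof of Theorem 1

Necessity is (F1) applied to each fibre. Conversely, assume that $\mathcal P\subset p\mathbb Z$.

**Step 1. The bundle as a set.** By (F1), choose for each $b$ a principal $T$-bundle $E_b\to F_b$ with a connection $\theta_b$ of curvature $\sigma|_{F_b}$. Let $E=\bigsqcup_bE_b$.

On the box $W_i$, the Poincaré lemma with parameters gives a smooth 1-form $a_i$ whose restriction to each slice is a primitive of $\sigma$. Over each slice, $E_b$ has a smooth section with connection form $a_i$: take any smooth section and correct it by a primitive of the difference of the two forms. Choose such a section for every slice. Together they form a section $e_i:W_i\to E$, with no regularity in $b$.

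**Step 2. The failure of smoothness.** Let $\mathcal A$ be the sheaf of all $T$-valued functions on $B$, let $\mathcal C$ be the subsheaf of smooth ones, and let $\mathcal D=\mathcal A/\mathcal C$.

Suppose that a $T$-valued function $g$ on an open subset of $M$ is locally of the form
$$g=f\circ\pi+(\text{a smooth function}),$$
with $f$ arbitrary. Define its *defect* at $x$ to be the class of $f$ in $\mathcal D_{\pi(x)}$. This is well defined, because $f\circ\pi$ is smooth near $x$ only if $f$ is smooth near $\pi(x)$. The defect is additive in $g$, and it vanishes everywhere exactly when $g$ is smooth.

The transition functions $g_{ij}=e_j-e_i$ are of this form. Their differential along each fibre is $a_j-a_i$, so in any box inside $W_i\cap W_j$, with $V$ centred at $0$,
$$
g_{ij}(b,v)=g_{ij}(b,0)+\int_{\{b\}\times[0,v]}(a_j-a_i),
$$
and the integral is smooth in $(b,v)$. The defects of the $g_{ij}$ thus satisfy the hypotheses of Lemma 2. So they equal $\delta_{ij}\circ\pi$ for a cocycle $\delta_{ij}\in\mathcal D(U_i\cap U_j)$.

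**Step 3. The smooth structure.** The sheaf $\mathcal A$ is flabby, and $\mathcal C$ is the quotient of the fine sheaf of smooth real functions by $p\mathbb Z$. By (F3) and the two long exact sequences,
$$
H^1(B;\mathcal D)\cong H^2(B;\mathcal C)\cong H^3(B;p\mathbb Z)=0 .
$$
Hence $\delta_{ij}=k_j-k_i$ with $k_i\in\mathcal D(U_i)$. Consider all the local sections
$$
e_i-f\circ\pi,\qquad f\text{ a function representing }k_i\text{ on an open subset of }U_i.\tag{1}
$$
Their domains cover $M$. The difference of two of them has defect $(\delta_{ij}-k_j+k_i)\circ\pi=0$, so it is smooth. The sections (1) therefore make $E$ a smooth principal $T$-bundle over $M$, which restricts to $E_b$ over each $F_b$.

**Step 4. The connection.** Since $f\circ\pi$ is constant on each fibre, $\theta_b$ still has connection form $a_i|_{F_b}$ in the trivialization (1). So in that trivialization the smooth form $a_i$ defines a local connection on $E$ that restricts to $\theta_b$ for every $b$. Patch these local connections with a partition of unity. The result still restricts to each $\theta_b$, so its curvature restricts to $\sigma$ on every fibre. ∎

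## 4. Symplectic groupoids

This section is not needed for Theorem 1. It shows that the same construction gives the rest of the main results of [A]. A section of $\pi$ replaces the hypothesis on $H^3$, and we divide by constants instead of smooth functions.

**Proposition 3.** *Let $\pi:X\to B$ be a submersion with 1-connected fibres and a smooth section $s$. The total space $X$ may be non-Hausdorff, but $B$ and the fibres are Hausdorff. Let $\eta$ be a closed 2-form on $X$ with $s^*\eta=0$ whose integrals over spheres in the fibres lie in $p\mathbb Z$.*

*Then there is a principal $T$-bundle $E\to X$ with a connection $\theta$ of curvature $\eta$ and a smooth lift $\hat s:B\to E$ of $s$ with $\hat s^*\theta=0$. The triple $(E,\theta,\hat s)$ is unique up to unique isomorphism.*

*Proof.* Lemma 2 did not use that the total space is Hausdorff. Choose the cover by boxes so that it contains a subfamily $(W_j)_{j\in J}$ with $s(U_j)\subset W_j$ and $\bigcup_{j\in J}U_j=B$.

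*Existence.* Carry out Step 1 with 1-forms $a_i$ satisfying $da_i=\eta$ on $W_i$. Pick any set-theoretic lift $\hat s$ of $s$. For $j\in J$ the form $s^*a_j$ is closed, so $s^*a_j=d\psi_j$ on $U_j$. Adding a constant to $e_j$ on each slice, arrange that
$$e_j\circ s=\hat s+\psi_j\qquad(j\in J).\tag{2}$$

Let $\mathcal S$ be the quotient of $\mathcal A$ by the locally constant functions. In a box around $x$ contained in $W_i\cap W_j$, write $a_j-a_i=d\varphi$. Then $e_j-e_i-\varphi$ is constant on slices, so it equals $u\circ\pi$ for some function $u$. Let $c_{ij}(x)$ be the class of $u$ in $\mathcal S_{\pi(x)}$. It does not depend on $\varphi$, and Lemma 2 gives $c_{ij}=\delta_{ij}\circ\pi$.

Let $j,l\in J$, and compute $c_{jl}$ at a point $s(b)$. By (2), $u=\psi_l-\psi_j-\varphi\circ s$ near $b$, and this function has zero differential. Thus $\delta_{jl}=0$. By the cocycle identity, the formula
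$$k_i=\delta_{ji}\quad\text{on }U_i\cap U_j,\ j\in J,\tag{3}$$
defines sections $k_i\in\mathcal S(U_i)$. They satisfy $k_m-k_i=\delta_{im}$ for all $i,m$, and $k_j=0$ for $j\in J$.

Form the sections (1). The difference of two of them, with indices $i$ and $m$, is locally a primitive of $a_m-a_i$. So they make $E$ a smooth bundle, and the $a_i$ are the local forms of a connection $\theta$ with curvature $\eta$. For $j\in J$, the section $e_j$ is itself among the sections (1). So (2) shows that $\hat s$ is smooth and that $\hat s^*\theta=s^*a_j-d\psi_j=0$.

*Uniqueness.* The difference of two triples is a flat bundle with a horizontal section $\hat s$ along $s$. We must extend $\hat s$ uniquely to a horizontal section on $X$. Choose horizontal sections $e_i$ on the boxes, with $e_j\circ s=\hat s$ for $j\in J$. Apply Lemma 2 to $c_{ij}=e_j-e_i$ and the constant sheaf $T$. Again $\delta_{jl}=0$ for $j,l\in J$, so (3) defines $k_i$. The sections $e_i-k_i\circ\pi$ glue to the required extension. It is unique because the fibres are connected. ∎

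Now let $(\Gamma,\eta)$ be a symplectic groupoid with 1-connected source fibres that integrates a Poisson manifold $(M,\Lambda)$. As usual, $\Gamma$ may be non-Hausdorff, but its source fibres are Hausdorff. Write $\alpha,\beta,\varepsilon,m$ for the source, target, unit and multiplication. We use the following standard properties [CFM, Chapters 13–14].

* $m^*\eta=\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta$ and $\varepsilon^*\eta=0$.
* If $(L,\sigma)$ is the symplectic leaf through $x$, then $\beta:\alpha^{-1}(x)\to L$ is a principal bundle, and $\eta$ restricts to $\pm\beta^*\sigma$ on $\alpha^{-1}(x)$.
* The Atiyah algebroid of this bundle is $T^*M|_L$. Its anchor $a\mapsto a^\sharp$ is given by $i_{a^\sharp}\sigma=a|_{TL}$, and its bracket is induced by $[a,b]=\mathcal L_{a^\sharp}b-i_{b^\sharp}da$. (The opposite sign convention gives an isomorphic algebroid.)

Let $\mathcal P_\Gamma$ be the group generated by the integrals of $\eta$ over spheres in source fibres. Let $\mathcal P$ be the group generated by the integrals of $\sigma$ over spheres in leaves.

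If a regular Poisson structure is *minimal* in the sense of [A, DH], then $\sigma$ extends to a 2-form $\omega$ on $M$ with
$$i_Yi_Xd\omega=0\quad\text{for all }X,Y\text{ tangent to the leaves}.\tag{4}$$
This is the condition written $d_{1,0}\omega=0$ in [A].

**Theorem 4.**

**(a)** *The form $\eta$ is the curvature of a principal $T$-bundle if and only if $\mathcal P_\Gamma\subset p\mathbb Z$. In that case, up to isomorphism, exactly one such bundle with connection has a horizontal section along the units. It is a Lie groupoid and a central extension of $\Gamma$ by $T$.*

**(b)** *One always has $\mathcal P_\Gamma\subset\mathcal P$, with equality if $\Lambda$ is minimal. So in the minimal case, $(\Gamma,\eta)$ is prequantized by some circle bundle if and only if $\mathcal P$ is discrete.*

**(c)** *If $\Gamma$ is Hausdorff and all leaves have $\pi_2=0$, then $(\Gamma,\eta)$ is prequantized by the trivial circle bundle.*

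Part (a) is the criterion of [CZ] and contains Théorème 2 of [A]. Parts (b) and (c) give Théorèmes 3 and 4. As in [A], the existence of $\Gamma$ is taken from Dazord and Hector [DH]: minimal Poisson manifolds are integrable, and totally aspherical ones (no nontrivial vanishing cycles, and $\pi_2=0$ for all leaves) have a Hausdorff integration. See also the introduction of [AH].

*Proof.* (a) Necessity is (F1) on each source fibre. Existence and uniqueness of $(E,\theta,\hat\varepsilon)$ follow from Proposition 3 with $\pi=\alpha$ and $s=\varepsilon$.

The product comes from uniqueness, in the spirit of [WX]. Let $\Gamma_n$ be the manifold of composable $n$-tuples. The map $\Gamma_n\to M$, $(g_1,\dots,g_n)\mapsto\alpha(g_n)$, is a submersion with a section given by the units. The products $g_r\cdots g_n$ identify its fibre over $x$ with $\alpha^{-1}(x)^n$, which is 1-connected.

On $\Gamma_2$, the bundles $\mathrm{pr}_1^*E\otimes\mathrm{pr}_2^*E$ and $m^*E$ have the same curvature, and $\hat\varepsilon$ gives each a horizontal section along the units. The unique isomorphism between these triples is a smooth product $E_g\times E_h\to E_{gh}$ that is $T$-equivariant in each variable.

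Uniqueness of isomorphisms on $\Gamma_3$ gives associativity. Uniqueness on $\Gamma$ shows that left and right multiplication by $\hat\varepsilon$ are the identity. By equivariance, each element of $E_g$ has a unique inverse in $E_{g^{-1}}$, which depends smoothly on it, and the extension is central.

(b) The inclusion follows from $\eta|_{\alpha^{-1}(x)}=\pm\beta^*\sigma$. Suppose that (4) holds. For vector fields $X,Y$ tangent to the leaves, we have $(i_X\omega)^\sharp=X$ and
$$
[i_X\omega,i_Y\omega]=\mathcal L_Xi_Y\omega-i_Y\,d\,i_X\omega=i_{[X,Y]}\omega+i_Yi_Xd\omega=i_{[X,Y]}\omega .
$$
So $X\mapsto i_X\omega$ is a bracket-preserving splitting of the Atiyah algebroid, that is, a flat connection on $\alpha^{-1}(x)\to L$. Since $S^2$ is simply connected, every sphere in $L$ lifts to $\alpha^{-1}(x)$. Hence $\mathcal P\subset\mathcal P_\Gamma$.

(c) Here $\mathcal P_\Gamma\subset\mathcal P=0$, so (a) applies with $p=0$ and $T=\mathbb R$. A principal $\mathbb R$-bundle over a Hausdorff manifold has a global section, so $\eta=d\lambda$ for some 1-form $\lambda$. The connection $dz+\lambda$ on $\Gamma\times S^1$ has curvature $\eta$. ∎
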